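\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\p}{{\rm P}}
\newcommand{\E}{{\rm E}}
\newcommand{\SR}{{\rm SR}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\title{On the gap between inner and outer bounds for broadcast channels with binary inputs and symmetric outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geng, Nair, Shamai and Wang showed that, for two binary-input symmetric-output channels of equal capacity, Marton's inner bound differs from the Nair--El Gamal outer bound exactly when neither channel is more capable than the other. We give a short, self-contained proof of their five-way equivalence, together with an explicit lower bound on the gap. The earlier proof rests on an information inequality for binary inputs, whose hard case was settled by a gradient and Hessian analysis of maximizers. We prove that case by comparison with a product distribution and the convexity of one scalar function.
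\end{abstract}

\section{Introduction}

The broadcast channel, in which one sender has separate messages for several receivers, goes back to Cover \cite{cov72}. Only the two-receiver case is considered here.

{\em Definition:} A {\em broadcast channel} is a transition probability $p(y_1,y_2|x)$ on finite alphabets, used without memory. A pair $(R_1,R_2)$ is {\em achievable} if independent uniform messages of these rates can be delivered to the respective receivers with error probability tending to zero. The closure of the set of such pairs is the {\em capacity region}.

No computable description of this region is known. The standard estimates are Marton's inner bound \cite{mar79}, recently shown not to be tight in general \cite{hll26}, and the outer bound of Nair and El Gamal \cite{nae07}. Geng, Nair, Shamai and Wang \cite{gnsw10} determined when the two agree for binary-input symmetric-output (BISO) channels of equal capacity. Their proof is a cycle of five implications. It uses a perturbation argument to restrict the auxiliary variables of the outer bound, and it imports from \cite{nwg10} the fact that randomized time division attains Marton's sum rate.

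Most of the difficulty lies in the imported fact, which rests on the inequality
\begin{equation}\label{eq:bin}
I(U;Y)+I(V;Z)-I(U;V)\le\max\{I(X;Y),I(X;Z)\}
\end{equation}
for binary $X$. Following \cite{goa09,jon09}, the proof in \cite{nwg10} reduces \eqref{eq:bin} to the cases $X=U\oplus V$ and $X=U\wedge V$. Gohari, Nair and Anantharam \cite{gna12} later found a short argument for the first. For the second, both \cite{nwg10} and \cite{gna12} play the first-order conditions at a maximizer against the second-order ones, and the boundary of the simplex needs separate attention.

In this paper we prove the case $X=U\wedge V$ directly, and then obtain the theorem of \cite{gnsw10} by computing sum rates. Nothing is assumed beyond the basic properties of entropy and divergence.

\subsection{Summary of results}
\begin{itemize}
\item Inequality \eqref{eq:bin} has a short proof that uses no optimality conditions (Lemma \ref{le:bin}). The reduction and the XOR case follow \cite{goa09,jon09,gna12}. The argument for the AND case is, to our knowledge, new.
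\item The five conditions of \cite[Theorem 3]{gnsw10} are equivalent (Theorem \ref{th:main}, the main result). Two numbers attached to the channels give Marton's sum rate exactly, and also give a point of the outer bound with a larger sum. We never need to characterize the outer bound.
\item The extremal properties of the binary symmetric channel (BSC) and the binary erasure channel (BEC) in \cite[Theorem 2]{gnsw10} all follow from one sign change in a power series (Theorem \ref{th:order}). The main result does not depend on this.
\end{itemize}
Statement numbers and comparisons refer to the arXiv versions of the papers cited.

\subsection{Preliminaries}

All random variables take finitely many values, and rates are nonnegative. For a channel $F:X\to Y$ with $X\in\{0,1\}$, let $I_F(s)$ be the value of $I(X;Y)$ when $\p(X=1)=s$.

\begin{definition}\cite{kom75}
$F_1$ is {\em more capable} than $F_2$, written $F_1\gg F_2$, if $I_{F_1}(s)\ge I_{F_2}(s)$ for all $s$. The channels are {\em more capable comparable} if $F_1\gg F_2$ or $F_2\gg F_1$.
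\end{definition}

\begin{definition}\cite{nai10}
A class of input laws is {\em sufficient} if every triple $(U,V,X)$ can be replaced by one whose input law is in the class, without decreasing any of $I(U;Y_i)$, $I(V;Y_i)$, $I(X;Y_i|U)$, $I(X;Y_i|V)$, $I(X;Y_i)$, $i=1,2$. We call $F_1$ {\em essentially less noisy} than $F_2$, written $F_1\succeq F_2$, if $I(U;Y_1)\ge I(U;Y_2)$ for all $U\to X\to(Y_1,Y_2)$ with input law in some fixed sufficient class.
\end{definition}

\begin{definition}
$F$ is {\em BISO} if its outputs can be labelled by integers so that $\p(Y=k|X=0)=\p(Y=-k|X=1)$ for all $k$.
\end{definition}

For a BISO channel, $I_F$ is concave, $I_F(s)=I_F(1-s)$ and $I_F(0)=0$. Hence the capacity is $C=I_F(\frac12)$. Put $f_F=C-I_F$. If $A\to X\to Y$ and $\pi_A=\p(X=1|A)$, then
\begin{equation}\label{eq:aux}
I(X;Y|A)=\E\,I_F(\pi_A),\qquad I(A;Y)\le C-\E\,I_F(\pi_A)=\E\,f_F(\pi_A),
\end{equation}
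with equality when $X$ is uniform.

\begin{definition}
Let $S$ be a random variable in $[0,\frac12]$ and $B$ an independent uniform bit. Obtain $X$ by flipping $B$ with probability $S$. We call $A=(S,B)$ the {\em symmetric auxiliary with crossover $S$}.
\end{definition}

Here $X$ is uniform and $\pi_A\in\{S,1-S\}$, so
\begin{equation}\label{eq:sym}
I(X;Y|A)=\E\,I_F(S),\qquad I(A;Y)=C-\E\,I_F(S).
\end{equation}
A constant crossover $s$ gives $I(A;Y)=f_F(s)$, which is how $f_F$ is defined in \cite{gnsw10}.

\section{Main results}

\subsection{On partial orderings of BISO channels}

Let $BSC(C)$, $BEC(C)$ and $F(C)$ denote the BSC, the BEC and an arbitrary BISO channel of capacity $C$.

\begin{theorem}[{\cite[Theorem 2]{gnsw10}}]\label{th:order}
If $0\le C_1\le C_2\le C_3\le1$, then
\begin{itemize}
\item[$(i)$] $BEC(C_3)\gg F(C_2)\gg BSC(C_1)$,
\item[$(ii)$] $BSC(C_3)\succeq F(C_2)\succeq BEC(C_1)$.
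\end{itemize}
\end{theorem}

\begin{proof}
In a BISO channel $F$, the variable $|Y|$ is independent of $X$. Given $|Y|$, the channel is equivalent to a BSC with some crossover probability $(1-\rho)/2$, where $\rho\in[0,1]$ depends on $|Y|$. Let $m_n(F)=\E\rho^{2n}$. The binary entropy function satisfies $1-h(\frac{1-x}2)=\sum_{n\ge1}c_nx^{2n}$ on $[-1,1]$, with $c_n=1/(2n(2n-1)\ln2)$. So, with $x=1-2s$,
\[
C_F=\sum_n c_nm_n(F),\qquad f_F(s)=\sum_nc_nm_n(F)\,x^{2n}.
\]
Let $(G,H)$ be either $(BSC,F)$ or $(F,BEC)$, with arbitrary capacities, and put $d_n=m_n(G)-m_n(H)$. Once $d_n$ is negative, it stays negative. In the first case this is because $m_n^{1/2n}$ is nondecreasing, and constant for a BSC. In the second it is because $m_n$ is nonincreasing, and constant for a BEC.

Let $w=x^{2N}$, where $N$ is the first index with $d_N<0$, and let $w=0$ if there is none. Then $d_n(x^{2n}-w)\ge0$ for every $n$. Summing with weights $c_n$ gives
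\[
f_G(s)-f_H(s)\ge w\,(C_G-C_H),\qquad\text{that is,}\qquad I_H(s)-I_G(s)\ge(1-w)(C_H-C_G).
\]
The second form gives $(i)$. The first form and \eqref{eq:aux} give the inequalities required for $(ii)$ when $X$ is uniform.

Finally, the uniform law is a sufficient class \cite{nai10}. Indeed, replace $(U,V,X)$ by $((U,B),(V,B),X\oplus B)$ with $B$ an independent uniform bit. By \eqref{eq:aux} the conditional terms are unchanged and the others do not decrease.
\end{proof}

\begin{remark}
As noted in \cite{gnsw10}, part $(i)$ also follows from the information combining bounds of \cite{ssz05}. The moment expansion is a standard tool in that subject; see \cite{jaks08,boc12}.
\end{remark}

\subsection{Comparing the inner and outer bounds}

Let $F_1:X\to Y_1$ and $F_2:X\to Y_2$ be BISO channels with the same capacity $C$. Write $I_i=I_{F_i}$ and $f_i=f_{F_i}$. Three regions are to be compared.
\begin{itemize}
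\item Time division (TD): the pairs with $R_1+R_2\le C$.
\item Marton's inner bound (MIB) \cite{mar79}: the union over $(U,V,W)\to X\to(Y_1,Y_2)$ of the pairs with
\begin{gather*}
R_1\le I(U,W;Y_1),\qquad R_2\le I(V,W;Y_2),\\
R_1+R_2\le\min_iI(W;Y_i)+I(U;Y_1|W)+I(V;Y_2|W)-I(U;V|W).
\end{gather*}
\item The outer bound (OB) \cite{nae07}: the union over $(U,V)\to X\to(Y_1,Y_2)$ of the pairs with
\begin{gather*}
R_1\le I(U;Y_1),\qquad R_2\le I(V;Y_2),\\
R_1+R_2\le\min\{I(U;Y_1)+I(X;Y_2|U),\ I(V;Y_2)+I(X;Y_1|V)\}.
\end{gather*}
\end{itemize}
Let $\SR(\cdot)$ be the supremum of $R_1+R_2$ over a region. The following lemma controls $\SR(MIB)$. It requires no symmetry.

\begin{lemma}[{\cite[Theorem 1]{nwg10}}]\label{le:bin}
Inequality \eqref{eq:bin} holds whenever $X$ is binary and $(U,V)\to X\to(Y,Z)$.
\end{lemma}
\begin{proof}
See Appendix \ref{ap:bin}.
\end{proof}

Define
\begin{gather*}
\cI=\{s\in[0,\tfrac12]:f_1(s)>f_2(s)\},\qquad \cJ=\{s\in[0,\tfrac12]:f_1(s)<f_2(s)\},\\
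\alpha=\max_s\,\big(I_1(s)-I_2(s)\big),\qquad \beta=\max_s\,\big(I_2(s)-I_1(s)\big).
\end{gather*}
Both $\alpha$ and $\beta$ lie in $[0,C]$. The channels are more capable comparable exactly when one of the two is zero.

\begin{theorem}\label{th:main}
For BISO channels $F_1,F_2$ of the same capacity $C$, these statements are equivalent:
\begin{enumerate}[(a)]
\item $F_1$ and $F_2$ are not more capable comparable;
\item $TD\subsetneq OB$;
\item $f_1(s_1)+f_2(s_2)>C$ for some $s_1\in\cI$ and $s_2\in\cJ$;
\item $TD\subsetneq MIB$;
\item $MIB\subsetneq OB$.
\end{enumerate}
When they hold, define $\gamma$ and $\delta$ by
\[
\frac1\gamma=\frac1\alpha+\frac1\beta,\qquad\frac1\delta=\frac1\alpha+\frac1\beta-\frac1C.
\]
Then
\begin{equation}\label{eq:chain}
\SR(TD)=C\ <\ \SR(MIB)=C+\gamma\ <\ C+\delta\ \le\ \SR(OB).
\end{equation}
\end{theorem}
\begin{proof}
See Appendix \ref{ap:main}.
\end{proof}

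\begin{remark}
The equivalence is \cite[Theorem 3]{gnsw10}. The test distributions in our proof are of the kinds used there, with the weights now chosen in closed form. By \eqref{eq:chain}, the sum rates of OB and MIB differ by at least $\delta-\gamma=\gamma^2/(C-\gamma)$. In particular, the inclusions remain strict after taking closures or convex hulls.
\end{remark}

\section{Conclusion}

For BISO channels of equal capacity, the largest advantages $\alpha$ and $\beta$ of each receiver over the other determine Marton's sum rate. They also locate a point of the outer bound beyond it whenever both are positive. The one substantial ingredient is the binary inequality, and its hard case comes down to $\ln w\le w-1$ once divergences are measured from a suitable product distribution.

\appendix
\section*{Appendix}
\setcounter{section}{1}

\subsection{Proof of Lemma \ref{le:bin}}\label{ap:bin}

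\begin{proof}
We use natural logarithms in this proof. Let $\Delta$ be the left side of \eqref{eq:bin}.

\medskip
{\em Reduction to two bits} (after \cite{goa09,jon09}). Realize $X$ as a function of $(U,V,T)$ with $T$ independent of $(U,V)$, and replace $U$ by $(U,T)$. This does not decrease $\Delta$, so we may assume $X=g(U,V)$.

Now fix $p(v,x|u)$, and let $p(u)$ range over the distributions that give the same law of $X$. On this polytope
\[
\Delta=H(Y)+H(Z)+\big[H(V|U)-H(Y|U)\big]-H(V,Z)
\]
is convex, because the first two terms are constant, the bracket is linear and $H(V,Z)$ is concave. So $\Delta$ is largest at a vertex. The polytope is cut out of the nonnegative orthant by two linear equations, so a vertex has at most two nonzero coordinates. Do the same for $V$, with $p(u,x|v)$ fixed. Neither step enlarges the support of $(U,V,X)$ or changes the right side of \eqref{eq:bin}.

Thus we may assume that $U,V\in\{0,1\}$ and $X=g(U,V)$. By continuity we may also assume that every $p_{uv}=\p(U=u,V=v)$ is positive. Up to relabelling the values of $U$, $V$ and $X$, there are three cases.

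\medskip
{\em Case 1: $X$ depends on one variable only}, say $U$. Data processing gives $I(U;Y)\le I(X;Y)$ and $I(V;Z)\le I(U;V)$.

\medskip
{\em Case 2: $X=U\oplus V$} (after \cite{gna12}). Let $q_x=\p(U=1|X=x)$. The channel $X\to U$ can be realized as follows: with probability $|q_0-q_1|$ it outputs $X$ (or $1-X$, if $q_1<q_0$), and otherwise it outputs an independent coin. Revealing which alternative occurred gives $I(U;Y)\le|q_0-q_1|\,I(X;Y)$.

The corresponding probabilities for $V$ are $q_0$ and $1-q_1$, so $I(V;Z)\le|q_0+q_1-1|\,I(X;Z)$. The two coefficients add up to $\max_x|2q_x-1|\le1$, and \eqref{eq:bin} follows.

\medskip
{\em Case 3: $X=U\wedge V$.} Let $P=(p_{uv})$, and let $Q$ be the law under which $U$ and $V$ are independent with
\[
Q(U=1)=a=\frac{p_{10}}{p_{00}+p_{10}},\qquad Q(V=1)=b=\frac{p_{01}}{p_{00}+p_{01}}.
\]
Call a law $M$ of $(U,V)$ {\em aligned} if $M=tQ$ on the three points of $\{X=0\}$, for some $t\ge0$. By the choice of $a$ and $b$, the law $P$ is aligned. So are its conditional laws given $Y=y$ or $Z=z$, since conditioning multiplies $p_{uv}$ by a factor that depends only on $x$.

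Let $M$ be aligned. The events $\{U=0\}$ and $\{V=0\}$ lie in $\{X=0\}$, and $Q(X=1)=ab$. Hence $D(M_U\|Q_U)$, $D(M_V\|Q_V)$ and $D(M_X\|Q_X)$ are the values at $r=a$, $r=b$ and $r=ab$ of the single function
\[
\varphi(r)=t(1-r)\ln t+m\ln\frac mr,\qquad m=1-t(1-r),\qquad ab\le r\le1.
\]
This function is convex in $\ln r$. For $t=0$ it equals $-\ln r$. For $t>0$ and $r>ab$ we have $m>0$ and, with $w=tr/m$,
\[
r\varphi'(r)=t-1-tr\ln w,\qquad\big(r\varphi'(r)\big)'=t\,(w-1-\ln w)\ge0.
\]
Define $\theta\in(0,1)$ by $a=(ab)^\theta$, so that $b=(ab)^{1-\theta}$. Since $\varphi(1)=0$, convexity gives
\begin{equation}\label{eq:sdpi}
D(M_U\|Q_U)\le\theta\,D(M_X\|Q_X),\qquad D(M_V\|Q_V)\le(1-\theta)\,D(M_X\|Q_X).
\end{equation}
Apply the first inequality to $M=P(\,\cdot\,|Y=y)$ and the second to $M=P(\,\cdot\,|Z=z)$, and average:
\begin{align*}
I(U;Y)+D(P_U\|Q_U)&\le\theta\,\big[I(X;Y)+D(P_X\|Q_X)\big],\\
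I(V;Z)+D(P_V\|Q_V)&\le(1-\theta)\big[I(X;Z)+D(P_X\|Q_X)\big].
\end{align*}
Because $P/Q$ is a function of $X$ and $Q$ is a product,
\[
D(P_X\|Q_X)=D(P\|Q)=I(U;V)+D(P_U\|Q_U)+D(P_V\|Q_V).
\]
Adding the two inequalities therefore yields $\Delta\le\theta I(X;Y)+(1-\theta)I(X;Z)$.
\end{proof}

\begin{remark}
The bounds \eqref{eq:sdpi} are strong data processing inequalities for two Z-channels, in the sense of \cite{ahg76}. The idea of seeking two contraction coefficients with sum at most one comes from the XOR argument of \cite{gna12}. In the AND case it cannot work at $P$ itself, as $U=V=X$ shows. The new step is to apply it at $Q$, where the cost of the change of reference is exactly $I(U;V)$.
\end{remark}

\subsection{Proof of Theorem \ref{th:main}}\label{ap:main}

\begin{proof}
First, $TD\subseteq MIB\subseteq OB$. For the first inclusion, take $X$ uniform and let an independent $W$ choose between $(U,V)=(X,0)$ and $(U,V)=(0,X)$. For the second, use $(U,W)$ and $(V,W)$ as the auxiliaries of OB, and apply
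\[
I(V;Y_2|W)-I(U;V|W)\le I(V;Y_2|U,W)\le I(X;Y_2|U,W)
\]
and its mirror image.

Suppose (a) fails, say $F_1\gg F_2$. Then $\cI$ is empty, so (c) fails. Every point of OB satisfies
\[
R_1+R_2\le I(U;Y_1)+I(X;Y_2|U)\le I(U;Y_1)+I(X;Y_1|U)\le C.
\]
Hence the three regions coincide, and (b), (d) and (e) fail.

From now on assume (a). Then $0<\alpha,\beta\le C$, so $0<\gamma<\delta\le\min\{\alpha,\beta\}$. Let $s_\alpha,s_\beta\in[0,\frac12]$ attain the maxima defining $\alpha$ and $\beta$. It suffices to prove (c) and \eqref{eq:chain}, since the latter implies (b), (d) and (e).

\medskip
{\em Statement (c).} Each $I_i$ is an affine function plus finitely many terms $-\ell\log\ell$, with $\ell$ affine and positive on $(0,1)$. So $f_1-f_2$ is real-analytic on $(0,1)$, and it is not identically zero. One of $\cI,\cJ$ therefore has points arbitrarily close to $0$; by symmetry, say $\cJ$. Take $s_1=s_\beta\in\cI$, so that $f_1(s_1)>f_2(s_1)\ge0$. Since $f_2(s)\to C$ as $s\to0$, every small enough $s_2\in\cJ$ gives (c).

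\medskip
{\em Marton's sum rate.} Note that $\frac\gamma\alpha+\frac\gamma\beta=1$. Bound $\min_iI(W;Y_i)$ by $\frac\gamma\beta I(W;Y_1)+\frac\gamma\alpha I(W;Y_2)$ and use \eqref{eq:aux}. Then apply Lemma \ref{le:bin} given each value of $W$. With $I_1$ and $I_2$ evaluated at $\pi_W$, every point of MIB satisfies
\begin{align*}
R_1+R_2&\le C+\E\Big[\max\{I_1,I_2\}-\frac\gamma\beta I_1-\frac\gamma\alpha I_2\Big]\\
&=C+\E\max\Big\{\frac\gamma\alpha(I_1-I_2),\ \frac\gamma\beta(I_2-I_1)\Big\}\ \le\ C+\gamma.
\end{align*}

Randomized time division attains this value. Let $W$ be the symmetric auxiliary whose crossover $S$ is $s_\alpha$ with probability $\gamma/\alpha$ and $s_\beta$ with probability $\gamma/\beta$. Put $(U,V)=(X,0)$ when $S=s_\alpha$ and $(U,V)=(0,X)$ when $S=s_\beta$. Then $I(U;V|W)=0$, and by \eqref{eq:sym}, for both $i=1$ and $i=2$,
\[
I(W;Y_i)+I(U;Y_1|W)+I(V;Y_2|W)=C+\E\big[\max\{I_1(S),I_2(S)\}-I_i(S)\big]=C+\gamma.
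\]
The bounds on $R_1$ and $R_2$ add up to at least this much, so $\SR(MIB)=C+\gamma$.

\medskip
{\em A point of the outer bound.} Let $U$ and $V$ be symmetric auxiliaries for the same uniform $X$, conditionally independent given $X$. The crossover of $U$ is $s_\beta$ with probability $\delta/\beta$ and $0$ otherwise. The crossover of $V$ is $s_\alpha$ with probability $\delta/\alpha$ and $0$ otherwise. By \eqref{eq:sym},
\[
I(U;Y_1)+I(X;Y_2|U)=I(V;Y_2)+I(X;Y_1|V)=C+\delta.
\]
Since $I_1(s_\beta)\le C-\beta$ and $I_2(s_\alpha)\le C-\alpha$, we also have
\[
I(U;Y_1)\ge R_1:=C-\frac\delta\beta(C-\beta),\qquad I(V;Y_2)\ge R_2:=C-\frac\delta\alpha(C-\alpha).
\]
These rates are nonnegative, and
\[
R_1+R_2=2C+2\delta-\delta C\Big(\frac1\alpha+\frac1\beta\Big)=C+\delta.
\]
Hence $(R_1,R_2)\in OB$, which completes the proof of \eqref{eq:chain}.
\end{proof}

\end{document}
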